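\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oR}{\overline{\mathbb{R}}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\numberwithin{equation}{section}

\begin{document}

\title{Martingale Inequalities and Random Starting Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Beiglb\"ock and Nutz which identifies the best constant in a martingale inequality through a minimal fixed point. The proof rests on a single identity, valid for finite and infinite horizons alike: taking the concave envelope of a value function amounts to randomizing the starting point of the martingale. The same device yields their martingale version of Tchakaloff's theorem, for which we also find the sharp number of paths.
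\end{abstract}

\section{Introduction}\label{se:intro}

Many classical inequalities for a martingale $M$ involve only a few statistics of its path, and these can be updated one increment at a time. Collecting them in a state $Z_t$, we are led to estimates of the form
\begin{equation}\label{eq:ineq}
  E[f(Z_T)]\leq a,\qquad Z_0=z,\quad Z_{t+1}=\phi(Z_t,M_{t+1}-M_t).
\end{equation}
In Doob's $L^2$-inequality, for instance, the state $(x,y)$ records the current value of $M$ and the largest modulus seen so far, and $f(x,y)=y^2-4|x|^2$.

Beiglb\"ock and Nutz~\cite{BN} described the best constant in~\eqref{eq:ineq} by means of the operator
\[
  Ag(z)=g(\phi(z,\cdot))^\sharp(0),
\]
where $\sharp$ stands for the concave envelope. Their main result is Theorem~3.3 of~\cite{BN}, together with Lemma~3.1 and Remark~3.4 there. It states that the best constant for horizon $T$ is $A^Tf(z)$ and that, if $\phi(z,0)=z$, these iterates converge to the smallest fixed point of $A$ above $f$. This fixed point is then the best constant valid for all horizons. The martingales are simple and live in an arbitrary vector space, no regularity is asked of $f$ or $\phi$, and $f$ may take both infinite values.

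We shall prove this result, in the same generality, from one observation. If $v(x)$ is the supremum of an expected payoff over martingales with $M_0=x$, then $v^\sharp(x)$ is the supremum over martingales with $E[M_0]=x$. Now a martingale with $E[M_0]=x$ is just a martingale issued from $x$ one period earlier. Hence the best constants $u_T$ satisfy
\[
  Au_T=u_{T+1},\qquad T=0,1,\dots,\infty.
\]
For finite $T$ this identifies the iterates, and for $T=\infty$ it is the fixed point equation.

Let us compare this with the existing arguments. The proof in~\cite{BN} has three parts. The first is a one-period formula for the concave envelope, which goes back to the theory of moment problems (cf.\ Kemperman~\cite{Kemperman}). The second is a dynamic programming principle, obtained by choosing $\varepsilon$-optimal kernels at every date for a truncated payoff and then removing the truncation. The third is the continuity of the envelope along increasing sequences. Our point is that the reasoning behind the first part, \cite[Lemma~2.2]{BN}, works just as well for laws on path space, and then makes the other two parts unnecessary. The existence of a minimal fixed point, taken by itself, already has a short proof in~\cite{BN}; the saving concerns the full statement, which links it to martingales.

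The other known route is Burkholder's method~\cite{Burkholder91,Burkholder02}; see Os\k{e}kowski~\cite{Osekowski} for a systematic account and Foster, Rakhlin and Sridharan~\cite[Lemma~2]{FRS} for a general form with additive states. There, splicing of martingales gives a mean value inequality for $u_\infty$, and a supermartingale argument gives minimality. To reach the theorem above, one still has to translate this into the language of envelopes and to identify the iterates. Our mixing of laws is Burkholder's splicing, but it is used to compute the envelope exactly, so that these further steps do not arise. Iterated envelopes also appear in later work on robust hedging, such as~\cite{COW,Miller}.

To pass from simple to general martingales in $\R^n$, Beiglb\"ock and Nutz prove a second theorem, \cite[Theorem~5.1]{BN}: any $k$ expectations under a martingale law can be matched by a martingale with at most $(n+k+1)^T$ paths. Like them, we argue by induction and disintegration. However, we split off the first period instead of the last one. This removes the projection of Borel sets and the assembly of a new kernel, and leaves a single convex combination. As a complement, we show that the sharp number of paths is $(n+k+1)(n+1)^{T-1}$.

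Section~\ref{se:envelopes} contains the identity for random starting points, and Section~\ref{se:fixed} deduces the main theorem; neither uses any outside result. Tchakaloff's theorem is treated in Section~\ref{se:tchakaloff}.

\section{Concave Envelopes and Random Starting Points}\label{se:envelopes}

Let $\X$ be a real vector space, $\N=\{0,1,\dots\}$ and $\oR=[-\infty,\infty]$. As in~\cite{BN}, sums, integrals and concavity are understood with $\infty-\infty=-\infty$. Addition is then associative and monotone, so concave functions satisfy Jensen's inequality for finite convex combinations with positive weights. Moreover,
\begin{equation}\label{eq:sup}
  \sup(P+Q)=\sup P+\sup Q\quad\text{for nonempty }P,Q\subseteq\oR.
\end{equation}
(If one of the sets is $\{-\infty\}$, both sides equal $-\infty$. Otherwise we can delete $-\infty$ from both sets, and the rule is the usual one.) The concave envelope $g^\sharp$ of $g:\X\to\oR$ is its least concave majorant with values in $\oR$.

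Our path spaces are $\Omega_T=\X^{T+1}$ for $T\in\N$ and the set $\Omega_\infty$ of eventually constant sequences in $\X$. With $\infty+1=\infty$, we have $\Omega_{T+1}=\X\times\Omega_T$ in all cases. Let $X_0,X_1,\dots$ be the coordinates and write $\mu[F]=\int F\,d\mu$. We denote by $\cM^T$ the set of simple martingale laws; that is, of finitely supported probabilities $\mu$ on $\Omega_T$ such that
\begin{equation}\label{eq:mart}
  \mu\big[(X_{t+1}-X_t)\mathbf{1}_{\{(X_0,\dots,X_t)=h\}}\big]=0,\qquad 0\leq t<T,\quad h\in\X^{t+1}.
\end{equation}
The subset of laws with $X_0=x$ a.s.\ is $\cM^T(x)$.\footnote{For $T=\infty$, the path space in~\cite{BN} is $\X^\N$. This gives the same laws: finitely many paths are distinguished by some finite time, after which~\eqref{eq:mart} forces each of them to be constant.}

\begin{proposition}\label{pr:start}
  Let $T\in\N\cup\{\infty\}$, let $F:\Omega_T\to\oR$ and set $v(x)=\sup_{\mu\in\cM^T(x)}\mu[F]$. Then
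  \begin{equation}\label{eq:start}
    v^\sharp(x)=\sup\big\{\mu[F]:\ \mu\in\cM^T,\ \mu[X_0]=x\big\},\qquad x\in\X.
  \end{equation}
\end{proposition}

Before the proof, we read off three properties from~\eqref{eq:mart}. They are all we need to know about martingales.
\begin{enumerate}
  \item[(a)] $\cM^T$ is convex, because the equations are linear in $\mu$.
  \item[(b)] If $\mu\in\cM^T$ charges $\{X_0=x\}$, then $\mu(\,\cdot\,|X_0=x)\in\cM^T(x)$, because each equation involves only one starting point.
  \item[(c)] $\cM^{T+1}(x)=\{\delta_x\otimes\mu:\ \mu\in\cM^T,\ \mu[X_0]=x\}$, because for $\delta_x\otimes\mu$ the equations with $t=0$ say that $\mu[X_0]=x$ and the others say that $\mu\in\cM^T$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{pr:start}]
  Let $w(x)$ be the right-hand side of~\eqref{eq:start}; clearly $w\geq v$. If $\mu,\mu'\in\cM^T$ have initial means $x,x'$ and $0<\lambda<1$, then by~(a),
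  \[
    w(\lambda x+(1-\lambda)x')\geq\lambda\mu[F]+(1-\lambda)\mu'[F].
  \]
  Taking suprema over $\mu$ and $\mu'$, we see from~\eqref{eq:sup} that $w$ is concave.

  Let $\psi\geq v$ be concave and let $\mu\in\cM^T$ have initial mean $x$. If $X_0$ takes the values $x_i$ with probabilities $p_i>0$, then by~(b) and Jensen's inequality,
  \[
    \mu[F]=\sum_i p_i\,\mu[F|X_0=x_i]\leq\sum_i p_i\,\psi(x_i)\leq\psi(x).
  \]
  Thus $w\leq\psi$, and $w$ is the least concave majorant of $v$.
\end{proof}

\section{The Minimal Fixed Point}\label{se:fixed}

Let $\Z$ be a nonempty set and let $\phi:\Z\times\X\to\Z$ satisfy
\begin{equation}\label{eq:rest}
  \phi(z,0)=z,\qquad z\in\Z.
\end{equation}
For $g:\Z\to\oR$ we put $Ag(z)=g(\phi(z,\cdot))^\sharp(0)$. Like the envelope, $A$ preserves the pointwise order. The state process issued from $z$ is
\[
  Z^z_0=z,\qquad Z^z_{t+1}=\phi(Z^z_t,X_{t+1}-X_t).
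\]
On $\Omega_\infty$ it is eventually constant by~\eqref{eq:rest}, and $Z^z_\infty$ denotes its final value. Given $f:\Z\to\oR$, the best constant in~\eqref{eq:ineq} for simple martingales is
\[
  u_T(z)=\sup_{\mu\in\cM^T(x)}\mu[f(Z^z_T)],\qquad T\in\N\cup\{\infty\}.
\]
The choice of $x\in\X$ is immaterial, as $Z^z$ depends only on the increments.

\begin{theorem}[Beiglb\"ock--Nutz]\label{th:main}
  Let $f:\Z\to\oR$. Then $A^Tf=u_T$ for all $T\in\N$. These functions increase pointwise to $u_\infty$, and $u_\infty$ is the smallest function $g:\Z\to\oR$ with $Ag=g$ and $g\geq f$.
\end{theorem}

In particular, \eqref{eq:ineq} holds for all horizons and all simple martingales if and only if some function $g$ satisfies $g\geq f$, $Ag=g$ and $g(z)\leq a$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Fix $z\in\Z$ and $T\in\N\cup\{\infty\}$, and define $F$ on $\Omega_T$ by $F(\omega)=f(Z^z_{T+1}(0,\omega))$. If $\omega$ starts at $x$, the first increment of the path $(0,\omega)$ is $x$, so that $F(\omega)=f(Z_T^{\phi(z,x)}(\omega))$. The function $v$ of Proposition~\ref{pr:start} is therefore $u_T(\phi(z,\cdot))$. In view of~(c), the identity~\eqref{eq:start} at the origin reads
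  \begin{equation}\label{eq:shift}
    Au_T(z)=u_{T+1}(z).
  \end{equation}
  As $u_0=f$, this gives $A^Tf=u_T$ for $T\in\N$, and it also gives $Au_\infty=u_\infty$.

  Prolonging each path by its last value turns the sets $\cM^T(0)$, $T\in\N$, into an increasing sequence with union $\cM^\infty(0)$. By~\eqref{eq:rest}, this does not affect the final state. Hence $f=u_0\leq u_T\uparrow u_\infty$. Finally, if $Ag=g\geq f$, then $g=A^Tg\geq A^Tf=u_T$ for all $T\in\N$, and so $g\geq u_\infty$.
\end{proof}

\begin{remark}
  For finite $T$, the proof of~\eqref{eq:shift} does not use~\eqref{eq:rest}. The formula $A^Tf=u_T$ thus holds for every $\phi$. Taking the whole past as the state, it covers arbitrary path-dependent payoffs, as in~\cite[Proposition~2.1]{BN}.
\end{remark}

\section{General Martingales and Tchakaloff's Theorem}\label{se:tchakaloff}

From here on, $\X=\R^n$. We again condition on the starting point and then mix, but now we keep track of the expectations themselves instead of their supremum.

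\begin{theorem}[Beiglb\"ock--Nutz]\label{th:tchakaloff}
  Let $k,n,T\in\N$ and let $\mu$ be a martingale law on $\Omega_T$ starting at $x_0$, not necessarily simple. Let $f:\Omega_T\to\R^k$ be $\mu$-integrable and let $B$ be a $\mu$-measurable set with $\mu(B)=1$. Then some $\nu\in\cM^T(x_0)$ satisfies
  \[
    \nu[f]=\mu[f],\qquad \supp\nu\subseteq B,\qquad \#\supp\nu\leq(n+k+1)^T.
  \]
\end{theorem}

Besides the existence of regular conditional distributions on Euclidean spaces, we use two textbook facts \cite[Theorems~11.3 and~17.1]{Rockafellar}. If a nonempty convex set $C\subseteq\R^d$ misses the origin, then some nonzero linear form is nonnegative on $C$. If $S\subseteq\R^d$, then every point of $\conv S$ is a convex combination of at most $d+1$ points of $S$ (Carath\'eodory). They give the following classical lemma, see Richter~\cite{Richter} and Bayer and Teichmann~\cite{BT}, whose standard proof we include.

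\begin{lemma}\label{le:mean}
  Let $S\subseteq\R^d$ be any set and let $Y$ be an integrable random vector with $Y\in S$ outside a nullset. Then $E[Y]$ is a convex combination of at most $d+1$ points of $S$.
\end{lemma}

\begin{proof}
  We may assume $E[Y]=0$, and it suffices to show that $0\in\conv S$. We use induction on $d$, the case $d=0$ being trivial. If $0\notin\conv S$, take a nonzero linear form $\ell$ which is nonnegative on $S$. As $E[\ell(Y)]=0$, we have $Y\in S\cap\ker\ell$ a.s. The induction hypothesis in $\ker\ell$ gives $0\in\conv S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tchakaloff}]
  After shrinking $B$ to a Borel set of full measure on which $f$ agrees with a Borel function, we may take $B$ and $f$ to be Borel. Put $m=n+k+1$. For horizon zero we take $\nu=\mu$. Assume the claim for horizon $T$ and let $\mu$ have horizon $T+1$. Then $\mu=\delta_{x_0}\otimes\mu'$ for a martingale law $\mu'$ on $\Omega_T$ whose initial distribution $\rho$ has mean $x_0$. Freezing the first coordinate at $x_0$, we regard $f$ and $B$ as given on $\Omega_T$.

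  Let $\mu_x=\mu'(\,\cdot\,|X_0=x)$. For $\rho$-a.e.\ $x$, this is a martingale law\footnote{For a.e.\ $x$, the coordinates are $\mu_x$-integrable and $\mu_x[(X_{t+1}-X_t)\mathbf{1}_R(X_0,\dots,X_t)]=0$ for all $t<T$ and all boxes $R$ with rational or infinite endpoints. These countably many equations imply the martingale property by the $\pi$-$\lambda$ theorem.} starting at $x$ which integrates $f$ and is carried by $B$. By the induction hypothesis, $Y(x)=(x,\mu_x[f])$ then belongs to
  \[
    S=\big\{(\eta[X_0],\eta[f]):\ \eta\in\cM^T,\ \supp\eta\subseteq B,\ \#\supp\eta\leq m^T\big\}\subseteq\R^{n+k}.
  \]
  Lemma~\ref{le:mean} expresses the mean of $Y$ as a convex combination
  \[
    (x_0,\mu[f])=\sum_{i=1}^m\lambda_i\,(\eta_i[X_0],\eta_i[f])
  \]
  of points of $S$. By~(a) and~(c), $\nu=\delta_{x_0}\otimes\sum_i\lambda_i\eta_i$ is as required.
\end{proof}

As a consequence, the constants of Theorem~\ref{th:main} remain valid for all martingales in $\R^n$ whenever the payoff is measurable; this is~\cite[Corollary~5.2]{BN}.

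\begin{corollary}
  Let $T\in\N$ and let $F:\Omega_T\to\oR$ be universally measurable. Every martingale law $\mu$ starting at $x_0$ satisfies $\mu[F]\leq\sup_{\nu\in\cM^T(x_0)}\nu[F]$.
\end{corollary}

\begin{proof}
  We may assume that $\mu[F]>-\infty$, so that $F^-$ is integrable. For $j\in\N$, apply Theorem~\ref{th:tchakaloff} with $B=\{F>-\infty\}$ and the function equal to $F\wedge j$ on $B$ and to zero elsewhere. This yields $\nu_j\in\cM^T(x_0)$ with $\nu_j[F]\geq\mu[F\wedge j]$, and the right-hand side increases to $\mu[F]$.
\end{proof}

We end with the sharp count, which is not needed for any of the above. It uses the fact, familiar from the theory of complete markets (cf.~\cite{JS}), that extremal martingale laws branch into at most $n+1$ successors.

\begin{proposition}\label{pr:sharp}
  Let $n,T\geq1$. The bound in Theorem~\ref{th:tchakaloff} can be replaced by $(n+k+1)(n+1)^{T-1}$, and by no smaller number.
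\end{proposition}

\begin{proof}
  Call a simple martingale law \emph{thin} if its starting point is deterministic and each history has at most $n+1$ successors. We claim that every $\eta\in\cM^{T-1}$ is a convex combination of thin laws carried by $\supp\eta$. By~(b), we may assume that the starting point is deterministic. Suppose that some history has successors $y_1,\dots,y_r$ with transition probabilities $p_i>0$, where $r>n+1$. Choose $c\in\R^r\setminus\{0\}$ with $\sum c_i=0$ and $\sum c_iy_i=0$. The numbers $s$ with $p+sc\geq0$ form a compact interval having $0$ in its interior. Replacing $p$ by $p+sc$ and keeping all other transitions, we obtain martingale laws which depend affinely on $s$. Thus $\eta$ is a mixture of the laws at the two endpoints. Their supports are proper subsets of $\supp\eta$, and the claim follows by induction on $\#\supp\eta$.

  The law from Theorem~\ref{th:tchakaloff} can now be written as $\delta_{x_0}\otimes\sum_i\lambda_i\eta_i$ with thin $\eta_i\in\cM^{T-1}$, each having at most $(n+1)^{T-1}$ paths. By Carath\'eodory's theorem for the points $(\eta_i[X_0],\eta_i[f(x_0,\cdot)])\in\R^{n+k}$, we can change the weights so that at most $n+k+1$ are nonzero while the barycenter remains $(x_0,\mu[f])$. By~(a) and~(c), this proves the bound.

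  For sharpness, take $n+k+1$ affinely independent points $(y_i,b_i)\in\R^n\times\R^k$ such that the $y_i$ are distinct and have average $x_0$. Under $\mu$, let $X_1$ be uniform on the $y_i$, and let each later increment be independent of the past and uniform on the vertices of a fixed $n$-simplex with barycenter $0$. Put $B=\supp\mu$ and $f=\sum_i b_i\mathbf{1}_{\{X_1=y_i\}}$. If $\nu$ is a martingale law on $B$ with $\nu[f]=\mu[f]$, then $(X_1,f)$ has the same mean under $\nu$ and $\mu$, so affine independence determines the law of $X_1$. Likewise, the martingale property determines all later transitions. Hence $\nu=\mu$, which has $(n+k+1)(n+1)^{T-1}$ paths.
\end{proof}

\end{document}
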